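\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[parfill]{parskip}
\usepackage[most]{tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ot}[1]{\tilde{O}(#1)}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator{\loss}{loss}

\title{A Simple Data Structure for Approximate Nearest Neighbor\\ in Ultra-High Dimensional $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider approximate nearest neighbor search among $n$ points of $\ell_\infty^d$ when $d$ is so large that the query time must not depend on it. For every $c\geq 1$, [White-Zhang, 2026] obtain approximation $O(c\log\log n)$ with query time $\ot{n^{1+1/c}}$ and space $O(n^2\log d)$. Their proof combines subset embeddings, the Moore bound, and Indyk's $\ell_\infty$ data structure. A second, recursive construction of theirs has approximation $O(c^{\log_2 3})$.

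We give a short, self-contained proof of a stronger statement, in which the trade-off disappears. In the same space, one deterministic data structure has approximation $9$ and worst-case query time $\ot{n}$. The proof uses only the triangle inequality and one exchange argument, which splits the dataset into $\lceil\sqrt n\rceil$ groups so that no point is closer to the rest of its own group than to any other group.
\end{abstract}

\section{Introduction}
In the Approximate Nearest Neighbor (ANN) problem, a set $X\subset\mathbb{R}^d$ of $n$ points is preprocessed so that, given a query $q\in\mathbb{R}^d$, one can quickly name a point of $X$ that is almost as close to $q$ as its nearest neighbor $p^*\in X$. A data structure has approximation $\alpha$ if its answer $\hat p$ satisfies $\|q-\hat p\|\leq\alpha\|q-p^*\|$. In this paper, $\|\cdot\|$ is always the $\ell_\infty$ norm.

\paragraph{Ultra-High Dimensional ANN}
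When $d\gg n$, even reading the query is too expensive. This regime was introduced by \cite{HNS25}, who ask for query time independent of $d$ and space logarithmic in $d$. They achieve approximation $1+\varepsilon$ with query time $\ot{n}$ in $\ell_1$ and $\ell_2$, and show that $\Omega(n)$ entries of the query must be read.

\paragraph{The $\ell_\infty$ Case}
For $\ell_\infty$, \cite{WZ26} show that approximation below $3$ forces query time $\Omega(d)$. Their main results are two data structures which, for any $c\geq 1$, have space $O(n^2\log d)$ and query time $\ot{n^{1+1/c}}$. The first has approximation $O(c\log\log n)$ \cite[Theorem 2]{WZ26}, and the second has approximation $3c^{\log 3}$ \cite[Theorem 3]{WZ26}. At query time $\ot{n}$, the better of the two gives approximation $O(\log n\log\log n)$.

The proof of the first result has several stages. A greedy procedure selects coordinates that approximately preserve all distances within the dataset, forming a \emph{subset embedding}. A girth argument and the Moore bound of \cite{AHL02} limit the number of coordinates. The data structure of \cite{Ind01} is then built on the embedded points, group by group in order to save space. The second result filters candidates in about $\log c$ rounds and loses a factor of $3$ in each.

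\subsection{Main Results}
We replace both constructions by a single one with no parameter $c$.

\begin{theorem}
\label{thm:main}
There exists a deterministic data structure for approximate nearest neighbor over $\ell_\infty^d$ with
\begin{itemize}
    \item Approximation $9$;
    \item Worst-case query time $O(n\log n)$, reading $O(n)$ entries of the query; and
    \item Storage space $O(n^2\log d)$.
\end{itemize}
With approximation $15$ in place of $9$, the data structure can be built in time $O(n^2d)$.
\end{theorem}

Either version of Theorem \ref{thm:main} implies \cite[Theorem 2]{WZ26} for all $c\geq 1$ at once, as well as the $O(c^{\log 3})$ bound of \cite[Theorem 3]{WZ26}. Neither of those theorems bounds the preprocessing time, and we claim no polynomial bound on it for the factor $9$.

We also recover the explicit constant $3c^{\log 3}$. For $c\geq 2$ it is at least $9$, so Theorem \ref{thm:main} applies, and the case $c=1$ is Lemma \ref{lem:final} with $\calC=X$. For $1<c<2$, the query algorithm of \cite{WZ26} performs $\lfloor\log c\rfloor=0$ rounds of filtering and takes quadratic time, so the proof there does not reach this range. Appendix \ref{sec:appendix} covers it with a short randomized algorithm; we do not know a deterministic one.

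\subsection{Technical Overview}
Two dataset points can be compared by reading one entry of the query: take a coordinate on which they differ most, and see which of them is closer to $q$ there. We call this a \emph{duel}. The nearest neighbor $p^*$ can lose a duel, but only to a point within distance $2\|q-p^*\|$ of it. Playing all duels among a set of candidates yields a $3$-approximation within that set, so we can afford $O(\sqrt n)$ candidates.

To find them, we split $X$ into about $\sqrt n$ groups and run a knockout in each. If $p^*$ survives, it becomes a candidate. Otherwise its group contains another point close to it, but that point may be knocked out in turn, and the survivor may be very far from $q$.

We make no attempt to control this drift. Instead, we choose the groups so that a point has a close neighbor in its own group only if \emph{every} group has a point at least as close to it. If $p^*$ is knocked out, then every group contains a good answer. In particular the smallest group does, and it has at most $\sqrt n$ points, so we add all of it to the candidates.

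\subsection{Related Work}
\paragraph{Ultra-High Dimensional $\ell_\infty$}
From \cite{WZ26} we take the table holding one extremal coordinate per pair, and the plan of ending with a quadratic-time selection among group winners. Their groups are arbitrary, and the choice of groups is our contribution. Their bounds on the size of subset embeddings are of independent interest, and are neither used nor reproved here.

\paragraph{Hypothesis Selection}
A duel is the $\ell_\infty$ analogue of the Scheff\'e test for choosing between two distributions \cite{DL01}, and Lemma \ref{lem:final} is the minimum loss-weight rule of \cite{MS08}. For total variation distance, randomized algorithms achieve factor $3$, up to an additive error, in near-linear time \cite{ABS24,AACS26,Zou26,AAC26}.

\paragraph{Imprecise Comparisons}
If $x$ wins its duel with $y$, then $\|q-x\|\leq 3\|q-y\|$, so duels are imprecise comparisons in the sense of \cite{AFHN16}. Randomized algorithms for that model therefore apply. For example, the quick-select algorithm of \cite{AFJ18} gives factor $9$ with $O(n)$ duels in expectation. Closest in shape to our query algorithm are those of \cite{AFHN16,AGS21}, which hold a final round among the winners of random groups and a random sample.

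Deterministic algorithms in that model need $\Omega(n^{1+1/(2^k-1)})$ comparisons for error $k$, which corresponds to factor $3^k$ \cite{AFHN16}. We avoid this bound because the distances within $X$ are known in advance: one precomputed partition replaces both the random groups and the random sample.

\paragraph{Unfriendly Partitions}
Moving a vertex to a class in which it has fewer neighbors is a classical argument in graph theory \cite{Lov66}; see also \cite{KPR13}. Lemma \ref{lem:spread} applies it at all distance scales at once, using a lexicographic potential.

\section{Preliminaries}
We use the model of \cite{WZ26}. Each entry of a point occupies $O(1)$ words. The data structure lists the $O(n^2)$ coordinates it may need, and reading the query at a listed coordinate costs $O(\log n)$ time. Logarithms are in base $2$.

For each pair of distinct points $x,y\in X$, fix a coordinate $i$ with $|x_i-y_i|=\|x-y\|$. The \emph{duel table} stores $i$, $x_i$ and $y_i$ for every pair. It takes space $O(n^2\log d)$ and can be built in time $O(n^2d)$.

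\begin{definition}[Duels and Losses]
Fix a query $q$. For distinct $x,y\in X$ with stored coordinate $i$, we say that $x$ \emph{beats} $y$ if $|q_i-x_i|<|q_i-y_i|$. Ties are broken by a fixed order on $X$, so exactly one of the two points beats the other. For $R\subseteq X$ and $y\in X$, let
\[
    \loss_R(y)=\max\{\|x-y\| : x\in R \text{ beats } y\},
\]
where the maximum of the empty set is $0$.
\end{definition}

A duel reads one entry of $q$ and takes $O(\log n)$ time, which includes looking up $\|x-y\|$.

\begin{lemma}
\label{lem:duel}
If $x$ beats $y$, then $\|x-y\|\leq 2\|q-y\|$. Hence $\loss_R(y)\leq 2\|q-y\|$ for every $R\subseteq X$.
\end{lemma}
\begin{proof}
At the stored coordinate $i$, we have $\|x-y\|=|x_i-y_i|\leq|q_i-x_i|+|q_i-y_i|\leq 2|q_i-y_i|\leq 2\|q-y\|$.
\end{proof}

\section{Spread Partitions}
We now define the groups. They depend only on the distances within $X$, and are allowed to be empty.

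\begin{definition}[Spread Partition]
A partition of $X$ into groups is \emph{$\gamma$-spread} if, whenever distinct points $x,y$ lie in the same group, every group contains a point at distance at most $\gamma\|x-y\|$ from $x$.
\end{definition}

\begin{lemma}
\label{lem:spread}
For every $k\in[n]$, there is a $1$-spread partition of $X$ into $k$ groups.
\end{lemma}
\begin{proof}
Let $t_1<\dots<t_m$ be the distances that occur between distinct points of $X$. Given a partition into $k$ groups, let $N_j$ count the pairs at distance $t_j$ that share a group. Choose the partition for which $(N_1,\dots,N_m)$ is lexicographically smallest.

Suppose that $x,y$ share a group, that $\|x-y\|=t_j$, and that some group $G$ has no point within distance $t_j$ of $x$. Move $x$ to $G$. This separates $x$ from $y$, and every pair it brings together is at distance greater than $t_j$. So $N_j$ decreases and none of $N_1,\dots,N_{j-1}$ increases, contradicting the choice of partition.
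\end{proof}

At the price of a factor of $2$, one greedy pass suffices.

\begin{lemma}
\label{lem:greedy}
For every $k\in[n]$, a $2$-spread partition of $X$ into $k$ groups can be computed from the duel table in time $O(n^2)$.
\end{lemma}
\begin{proof}
Insert the points one at a time, each into the group whose nearest current member is farthest from it; an empty group counts as infinitely far. Each insertion takes $O(n)$ time. Suppose $x,y$ end up in the same group, with $y$ inserted later. By the choice made for $y$, every group has a point within distance $\|x-y\|$ of $y$. That point is within distance $2\|x-y\|$ of both $x$ and $y$.
\end{proof}

\section{ANN Data-Structure Construction}
We start with the rule for choosing among a few candidates, which is due to \cite{MS08} in the setting of distributions.

\begin{lemma}
\label{lem:final}
Given a query $q$ and a nonempty set $\calC\subseteq X$, a point $\hat p\in\calC$ minimizing $\loss_\calC$ can be found with $O(|\calC|^2)$ duels. It satisfies $\|q-\hat p\|\leq 3\|q-z\|$ for every $z\in\calC$.
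\end{lemma}
\begin{proof}
Playing all duels within $\calC$ determines $\loss_\calC$ on $\calC$. Let $z\in\calC$ be different from $\hat p$. One of $z,\hat p$ beats the other, so by the choice of $\hat p$ and Lemma \ref{lem:duel},
\[
    \|\hat p-z\|\leq\max\{\loss_\calC(\hat p),\loss_\calC(z)\}=\loss_\calC(z)\leq 2\|q-z\|.
\]
The triangle inequality gives $\|q-\hat p\|\leq 3\|q-z\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Figure \ref{fig:main} describes the data structure.

\begin{figure}[H]
\begin{tcolorbox}
\textbf{Data Structure of Theorem \ref{thm:main}}\\
\textbf{Input:} A set $X\subset\mathbb{R}^d$ of $n$ points.

\medskip
\textbf{Data structure construction.}
\begin{enumerate}
    \item Store the duel table.
    \item Store a $\gamma$-spread partition of $X$ into $k=\lceil\sqrt n\rceil$ groups. Let $A$ be a smallest group.
\end{enumerate}

\medskip
\textbf{Query Processing.} Given $q\in\mathbb{R}^d$:
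\begin{enumerate}
    \item In each group, repeatedly play a duel between two remaining points and eliminate the loser, until at most one point remains.
    \item Let $\calC$ consist of the surviving points together with all points of $A$.
    \item Output a point $\hat p\in\calC$ minimizing $\loss_\calC$.
\end{enumerate}
\end{tcolorbox}
\caption{The data structure for Theorem \ref{thm:main}.}
\label{fig:main}
\end{figure}

\begin{lemma}
\label{lem:cost}
The data structure of Figure \ref{fig:main} uses space $O(n^2\log d)$, and answers every query with $O(n)$ duels in time $O(n\log n)$.
\end{lemma}
\begin{proof}
The duel table dominates the space. Each duel in the first step eliminates a point, so there are fewer than $n$ of them. There are at most $k$ survivors and $|A|\leq n/k\leq k$, so $|\calC|\leq 2k$ and the last step plays $O(k^2)=O(n)$ duels.
\end{proof}

\begin{lemma}
\label{lem:approx}
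On every query, the data structure of Figure \ref{fig:main} has approximation $3(1+2\gamma)$.
\end{lemma}
\begin{proof}
Let $r=\|q-p^*\|$. By Lemma \ref{lem:final}, it is enough to find a point of $\calC$ within distance $(1+2\gamma)r$ of $q$. If $p^*$ survives, it is such a point. Otherwise some $y$ in its group beats it, and $\|p^*-y\|\leq 2r$ by Lemma \ref{lem:duel}. Since the partition is $\gamma$-spread, some $a\in A\subseteq\calC$ has $\|p^*-a\|\leq 2\gamma r$, and so $\|q-a\|\leq(1+2\gamma)r$.
\end{proof}

Theorem \ref{thm:main} follows from Lemmas \ref{lem:cost} and \ref{lem:approx}. The partition of Lemma \ref{lem:spread} gives approximation $9$. The partition of Lemma \ref{lem:greedy} gives approximation $15$ and preprocessing time $O(n^2d)$. \qed

\appendix
\section{The Explicit Constant for \texorpdfstring{$1<c<2$}{1<c<2}}
\label{sec:appendix}
Theorem \ref{thm:main} does not depend on this appendix. For $1<c<2$ we have $3\leq 3c^{\log 3}$ and $n^{3/2}\leq n^{1+1/c}$. So the next lemma, with $T=\lceil\log n\rceil$, gives the bounds stated in \cite[Theorem 3]{WZ26} in this range, with success probability $1-O(1/\log n)$. The method of sampling constraints and then adding the violated ones is due to \cite{Cla95}.

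\begin{lemma}
For $n\geq 2$ and any integer $T\geq 1$, there is a randomized query algorithm that uses only the duel table, plays $O(T^2n^{3/2}\log n)$ duels, and returns a $3$-approximate nearest neighbor with probability at least $1-1/T-1/n^2$.
\end{lemma}
\begin{proof}
Let $s=\lceil\sqrt n\rceil$ and $m=\lceil 3\sqrt n\ln n\rceil$. Form $R_1$ by drawing $s$ independent uniform points of $X$. In round $j=1,\dots,T$, find a point $p_j\in X$ minimizing $\loss_{R_j}$, and compute
\[
    V_j=\{y\in X : y \text{ beats } p_j \text{ and } \|y-p_j\|>\loss_{R_j}(p_j)\}.
\]
If $|V_j|\geq m$, abort; otherwise set $R_{j+1}=R_j\cup V_j$. Finally, output $p_j$ for a uniformly random $j\in[T]$. Since $|R_j|\leq s+Tm$, each round plays $O(nTm)$ duels, as required.

We first bound the probability of aborting. For each $x\in X$ that is beaten by at least $m$ points, let $F_x$ consist of the $m$ of them that are farthest from $x$, with ties broken by the fixed order. The sample $R_1$ misses $F_x$ with probability $(1-m/n)^s\leq n^{-3}$. So with probability at least $1-n^{-2}$, it meets every $F_x$. In that case, either fewer than $m$ points beat $p_j$, or $V_j$ is a proper subset of $F_{p_j}$ because $R_1\subseteq R_j$. Thus no round aborts.

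Now suppose no round aborts, and let $r=\|q-p^*\|$. Each $V_j$ is disjoint from $R_j$, which contains $V_1,\dots,V_{j-1}$, so $p^*\in V_j$ for at most one $j$. Consider any other $j$ with $p_j\neq p^*$. If $p_j$ beats $p^*$, then $\|p_j-p^*\|\leq 2r$ by Lemma \ref{lem:duel}. If $p^*$ beats $p_j$, then $p^*\notin V_j$ gives
\[
    \|p_j-p^*\|\leq\loss_{R_j}(p_j)\leq\loss_{R_j}(p^*)\leq 2r.
\]
Hence $\|q-p_j\|\leq 3r$ for all but at most one $j\in[T]$.
\end{proof}

\end{document}
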